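\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\tikzset{vertex/.style={circle,fill=black,minimum size=5pt,inner sep=0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{\textbf{A Short Proof of Non-criticality\\ in Sperner's Lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kaiser, Stehl\'{\i}k and \v{S}krekovski settled a question of Gallai by
  showing that, for each $d\geq 3$, infinitely many triangulations of the
  $d$-simplex have a facet that is not the only rainbow facet of any Sperner
  labelling. Their proof analyses the labellings of a particular neighbourly
  $4$-polytope with twenty facets. We give a direct proof. Five tetrahedra are
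  arranged around a common edge so that the boundary condition forces the
  labels of the second to be repeated on one of the other four.
\end{abstract}

\section{Introduction}

Sperner's lemma~\cite{Spe28} guarantees that a suitably labelled triangulation
of a simplex has a cell carrying all the labels. This note is about whether the
position of that cell can be prescribed.

Write $v_1,\ldots,v_{d+1}$ for the vertices of the $d$-simplex $\Delta^d$. A
\emph{Sperner labelling} of a triangulation of $\Delta^d$ gives each vertex $u$
a label $\lambda(u)\in\{1,\ldots,d+1\}$ such that $v_{\lambda(u)}$ belongs to
the smallest face of $\Delta^d$ containing $u$. In particular,
$\lambda(v_i)=i$. A simplex on which no label is repeated is \emph{rainbow}.

\begin{theorem}[Sperner's lemma]\label{thm:sperner}
  Every Sperner labelling of a triangulation of $\Delta^d$ has a rainbow facet.
\end{theorem}

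A question on critical graphs, raised by Gallai in 1969
(see~\cite[Problem~9.14]{JT95} and Section~\ref{sec:chromatic}), led Kaiser,
Stehl\'{\i}k and \v{S}krekovski~\cite{KSS24} to the following problem.

\begin{problem}\label{prob:unique}
  Can each facet of each triangulation of $\Delta^d$ be made the only rainbow
  facet by a suitable Sperner labelling?
\end{problem}

For $d\leq 2$ it can. The main result of~\cite{KSS24} is that this fails in all
other dimensions.

\begin{theorem}[{\cite[Theorem~1.4]{KSS24}}]\label{thm:main}
  Let $d\geq 3$. Infinitely many triangulations $K$ of $\Delta^d$ have a facet
  $\sigma$ such that, in every Sperner labelling of $K$, some facet other than
  $\sigma$ is rainbow.
\end{theorem}

The proof in~\cite{KSS24}, which is the only earlier one we know of, takes from
Gr\"unbaum~\cite[Section~7.2]{Gru03} the existence of a $4$-polytope $H_8$ with
a given list of twenty facets. Assuming that exactly two specified facets are
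rainbow, it eliminates labels vertex by vertex, using seven further facets,
until it reaches a contradiction. A join with a simplex raises the dimension,
and another application of Sperner's lemma gives the infinite family.

The proof in Section~\ref{sec:main} rests on a single observation. If $p$ lies
on the edge $v_2v_4$ and $q$ on the edge $v_1v_3$, then the labels of $pq$
always recur on another edge of the path
\[
  v_1\,p\,q\,v_2\,v_3\,v_4 .
\]
It therefore suffices to wind this path around an edge of a triangulation. No
special polytope or list of facets is needed, and the same observation serves
for every member of the infinite family. We arrived at the path by studying the
example of~\cite{KSS24}, as explained at the end of the note, and the join with
a simplex is also taken from that paper.

\section{Terminology and preliminary results}
\label{sec:terminology}

A \emph{triangulation} of a convex polytope is a finite geometric simplicial
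complex whose union is that polytope; its maximal simplices are its
\emph{facets}. We name a simplex by listing its vertices. In dimension $3$, the
\emph{link} of an edge $ab$ is the graph formed by the edges $uu'$ for which
$abuu'$ is a facet.

We use the standard operation of \emph{placing} a
point~\cite[Section~4.3.1]{DRS10}, and recall why it works. Let $T$ be a
triangulation of a $3$-dimensional convex polytope $P\subset\mathbb R^3$, and
let $u\notin P$. A triangle of $T$ is \emph{visible} from $u$ if its plane
bounds an open half-space that contains $u$ and misses $P$.

\begin{lemma}\label{lem:placing}
  Adding to $T$ the cones with apex $u$ over the visible triangles, together
  with their faces, gives a triangulation of $\conv(P\cup\{u\})$.
\end{lemma}

\begin{proof}
  The union of the visible triangles is the set of points at which rays from
  $u$ first meet $P$. The segments from $u$ to these points cover
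  $\conv(P\cup\{u\})\setminus P$, meet $P$ only at their ends, and meet one
  another only at $u$. So the cones fill the new region, and they meet each
  other and the simplices of $T$ in common faces.
\end{proof}

\section{Relation to critical graphs}
\label{sec:chromatic}

We recall from~\cite[Section~3]{KSS24} how Theorem~\ref{thm:main} answers
Gallai's question; nothing in this section is used later. Given a triangulation
$K$ of $\Delta^d$, take the bipartite incidence graph between its vertices and
its facets. Add a clique $w_1,\ldots,w_{d+1}$, and join $w_i$ to all vertices of
$K$ in the face of $\Delta^d$ opposite $v_i$. Gallai asked whether the resulting
graph $G_K$ is always \emph{$(d+2)$-critical}, meaning that it needs $d+2$
colours while $d+1$ suffice once any edge is deleted.

\begin{corollary}[{\cite[Theorem~3.4]{KSS24}}]
  For each $d\geq 3$, the graph $G_K$ fails to be $(d+2)$-critical for
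  infinitely many triangulations $K$ of $\Delta^d$.
\end{corollary}

\begin{proof}
  Take $K$ and $\sigma$ from Theorem~\ref{thm:main}, and delete an edge of $G_K$
  at $\sigma$. A $(d+1)$-colouring of what remains, normalised so that $w_i$ has
  colour $i$, would restrict to a Sperner labelling of $K$ with no rainbow facet
  other than $\sigma$.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

The construction is shown in Figure~\ref{fig:fan}. We view a tetrahedron from
above, so that it appears as a square whose diagonals are the edges $v_1v_3$ and
$v_2v_4$. The points $p$ and $q$ lie near the crossing of the diagonals, and the
path winds around a vertical segment $ab$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.48]
    \coordinate (v1) at (-7,0);
    \coordinate (v2) at (0,7);
    \coordinate (v3) at (7,0);
    \coordinate (v4) at (0,-7);
    \coordinate (p) at (0,-1);
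    \coordinate (q) at (1,0);
    \coordinate (o) at (3,-3);
    \fill[black!15] (o)--(v1)--(p)--(q)--(v2)--(v3)--(v4)--cycle;
    \draw[dashed] (v4)--(v1)--(v2) (v1)--(v3) (v2)--(v4);
    \foreach \s in {v1,p,q,v2,v3,v4} {\draw (o)--(\s);}
    \draw[ultra thick,line join=round] (v1)--(p)--(q)--(v2)--(v3)--(v4);
    \node[vertex,label=left:$v_1$] at (v1) {};
    \node[vertex,label=above:$v_2$] at (v2) {};
    \node[vertex,label=right:$v_3$] at (v3) {};
    \node[vertex,label=below:$v_4$] at (v4) {};
    \node[vertex] at (p) {};
    \node at (-0.5,-1.45) {$p$};
    \node[vertex,label=above right:$q$] at (q) {};
    \node[vertex,fill=white,draw=black] at (o) {};
    \node at (3.3,-2.2) {$o$};
  \end{tikzpicture}
  \caption{The tetrahedron seen from above. The edge $ab$ projects to the point
    $o$. The five tetrahedra joining it to the thick path project to the shaded
    triangles.}
  \label{fig:fan}
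\end{figure}

\begin{lemma}\label{lem:fan}
  For every $n\geq 8$, the tetrahedron $v_1v_2v_3v_4$ has a triangulation with
  $n$ vertices in which the link of some edge $ab$ contains a path
  $v_1\,p\,q\,v_2\,v_3\,v_4$, with $p$ on the segment $v_2v_4$ and $q$ on the
  segment $v_1v_3$.
\end{lemma}

\begin{proof}
  Choose affine coordinates in which
  \[
    v_1=(-7,0,0),\quad v_2=(0,7,7),\quad v_3=(7,0,0),\quad v_4=(0,-7,7).
  \]
  The tetrahedron is then given by $|x|\leq 7-z$ and $|y|\leq z$, so it contains
  \[
    p=(0,-1,7),\quad q=(1,0,0),\quad a=(3,-3,3),\quad b=(3,-3,4).
  \]
  Put $(u_1,\ldots,u_6)=(v_1,p,q,v_2,v_3,v_4)$. For $2\leq i\leq 5$,
  \begin{equation}\label{eq:sep}
    \text{the plane $abu_i$ strictly separates $u_{i+1}$ from
      $u_1,\ldots,u_{i-1}$.}
  \end{equation}
  Indeed, after projection to the $xy$-plane, the vectors from $o=(3,-3)$ to
  $u_1,\ldots,u_6$ are
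  \[
    (-10,3),\quad (-3,2),\quad (-2,3),\quad (-3,10),\quad (4,3),\quad (-3,-4).
  \]
  The first five lie in the open upper half-plane in clockwise order, and the
  clockwise angle from the fifth to the sixth is less than $\pi$.

  Start with the tetrahedron $abu_1u_2$ and place $u_3,u_4,u_5,u_6$ in turn,
  using Lemma~\ref{lem:placing}. By~\eqref{eq:sep}, the triangle $abu_i$ is
  visible when $u_{i+1}$ is placed, so $abu_iu_{i+1}$ becomes a facet. The final
  convex hull is $v_1v_2v_3v_4$, which settles the case $n=8$. To increase $n$
  by one, cut every tetrahedron containing $ab$ in two at the midpoint of $ab$,
  and let that midpoint be the new $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Triangulate the face $v_1v_2v_3v_4$ of $\Delta^d$ as in Lemma~\ref{lem:fan},
  and take cones with apices $v_5,\ldots,v_{d+1}$ in succession (none if $d=3$).
  This gives triangulations $K$ of $\Delta^d$ with arbitrarily many vertices.
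  Each edge $e$ of the path $v_1\,p\,q\,v_2\,v_3\,v_4$ spans, together with
  $a,b,v_5,\ldots,v_{d+1}$, a facet $\sigma_e$ of $K$. Let $\sigma=\sigma_{pq}$.

  In any Sperner labelling $\lambda$ of $K$ we have $\lambda(p)\in\{2,4\}$ and
  $\lambda(q)\in\{1,3\}$. Hence some other edge $e$ of the path has the same two
  labels as $pq$:
  \begin{itemize}
    \item if $\lambda(q)=1$, take $e=v_1p$;
    \item if $\lambda(p)=2$, take $e=qv_2$;
    \item otherwise $\lambda(q)=3$ and $\lambda(p)=4$; take $e=v_3v_4$.
  \end{itemize}
  By Sperner's lemma some facet is rainbow, and if that facet is $\sigma$, then
  $\sigma_e\neq\sigma$ is rainbow too.
\end{proof}

We close by locating the path in the example of~\cite[Section~5]{KSS24}. In the
notation used there, it is the path $B\,C\,F\,G\,Z\,A$ in the link of the edge
$DE$ of $H_8$, and the outer tetrahedron is $ABGZ$. The vertices $C$ and $F$ are
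interior, so their labels can only be restricted by assuming that other facets
are not rainbow. Putting them on the edges $AG$ and $BZ$ makes the restrictions
part of the definition of a Sperner labelling. After that, only the tetrahedra
along the path matter, and the rest of the triangulation can be arbitrary.

\end{document}
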